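\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hall}{Hall's theorem}
\newtheorem*{hk}{Harris--Kleitman inequality}

\title{A short proof of Lonc's conjecture on packing the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $P$ be a finite poset. Confirming a conjecture of Lonc, Tomon showed that for large $n$, all but at most $|P|-1$ elements of $2^{[n]}-\{\emptyset,[n]\}$ can be partitioned into copies of $P$. We give a short proof of this theorem, in which the only outside tools are Hall's theorem and the Harris--Kleitman inequality. With one more counting argument, the proof works for every $n\geq 2^{16}|P|^{4}$, whereas the previous bound was doubly exponential.
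\end{abstract}

\section{Introduction}

By a \emph{copy} of a finite poset $P$ in a poset $X$ we mean an induced subposet of $X$ isomorphic to $P$. A collection of pairwise disjoint copies of $P$ in $X$ is a \emph{$P$-packing} of $X$. It is a \emph{$P$-partition} if its union is $X$. We are interested in the case where $X$ is the Boolean lattice $2^{[n]}$ of all subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion.

In 1991, Lonc \cite{L} showed that if $P$ is a chain and $n$ is large, then some $P$-packing of $2^{[n]}$ misses fewer than $|P|$ elements, and he made two conjectures about other posets. The first says that $2^{[n]}$ has a $P$-partition for large $n$ whenever $|P|$ is a power of $2$ and $P$ has a unique minimum and maximum. It was proved by Gruslys, Leader and Tomon \cite{GLT2}, and Tomon \cite{T3} later showed that $n\geq c|P|^{8}$ suffices for an absolute constant $c$.

For a general poset, it may be impossible to cover $\emptyset$ and $[n]$. The second conjecture says that once these two sets are deleted, divisibility is the only obstacle to a $P$-partition. Tomon proved this in the following stronger form.

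\begin{theorem}[Tomon \cite{T3}]\label{main}
For every poset $P$ there is an $n_{0}(P)$ such that for all $n\geq n_{0}(P)$, some $P$-packing of $2^{[n]}-\{\emptyset,[n]\}$ leaves at most $|P|-1$ elements uncovered.
\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{main}. The original argument yields $n_{0}(P)=2^{2^{O(|P|\log|P|)}}$. Ours yields a polynomial bound with little extra effort, and it also lowers the exponent $8$ above.

\begin{theorem}\label{bound}
Theorem \ref{main} holds with $n_{0}(P)=2^{16}|P|^{4}$. Moreover, if $P$ has a unique minimum and maximum and $n\geq 2^{16}|P|^{4}$, then some $P$-packing of $2^{[n]}$ leaves at most $|P|-1$ elements uncovered. If in addition $|P|$ is a power of $2$, this packing is a $P$-partition.
\end{theorem}

The remainder of the introduction compares our proof with earlier work and fixes notation. Section \ref{sect:main} contains the whole proof of Theorem \ref{main}. The extra estimate needed for Theorem \ref{bound} is in Section \ref{sect:bound}, and Section \ref{sect:remarks} discusses what remains open.

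\subsection{Related work}

The proof in \cite{GLT2} builds on the tiling method of Gruslys, Leader and Tan \cite{GLT1}, which produces exact partitions of product sets. Before Theorem \ref{main} was known, Lonc \cite{L2} verified his second conjecture for antichains and for $|P|\leq 4$, and Tomon \cite{T2} obtained a bounded number of uncovered elements when $P$ has a unique minimum and maximum.

The closest work to ours is \cite{T3}, which contains the only earlier proof of Theorem \ref{main} that we know of. Both proofs follow the absorption method, which goes back to Erd\H{o}s, Gy\'{a}rf\'{a}s and Pyber \cite{EGP}. We assume no result of \cite{T3}, but we take the following ideas from it:
\begin{itemize}
\item exchanging minimal or maximal elements of copies of $P$, and forming new copies out of the displaced elements;
\item building a dense packing one block of coordinates at a time;
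\item sending uncovered elements to absorbers by Hall's theorem;
\item using copies split between two parallel subcubes, both to cover the extreme elements of these subcubes and to pass remainders along a Gray code.
\end{itemize}

There are two main differences. First, our absorber is built by a short greedy argument, and it absorbs an \emph{arbitrary} subfamily of the lowest and highest levels, subject to divisibility. It replaces the absorbers of \cite[Sections 3.3 and 3.4]{T3}, which rely on the forbidden subposet theorem of Methuku and P\'{a}lv\"{o}lgyi \cite{MP} and on a two-round random selection. Second, we use the fact that \emph{every} sparse family is comparable to many more sets than it contains. This follows from the Harris--Kleitman inequality, by an argument in the spirit of Seymour \cite{Se}. It allows all of our absorbers to be parallel. As a result, we need neither the ``problematic'' and ``restricted'' elements, nor the realization of functions modulo $|P|$, nor the additional dimensions of \cite[Sections 3.5--3.7]{T3}.

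\subsection{Preliminaries and notation}

Throughout, $P$ is a poset and $p=|P|$. Both theorems are trivial for $p=1$, so we assume $p\geq 2$. The sign $\subset$ allows equality, and every set counts as comparable to itself. For a finite set $W$, we write $T(W)=2^{W}-\{\emptyset,W\}$, and $T(n)=T([n])$. A subset of a poset is an \emph{upset} if it is closed under taking larger elements, and a \emph{downset} if it is closed under taking smaller ones.

We rely on two classical results.

\begin{hall}[\cite{H}]
If every subset $H$ of one vertex class of a finite bipartite graph has at least $|H|$ neighbors, then some matching covers this class.
\end{hall}

\begin{hk}[\cite{Ha,K}]
If $U$ is an upset and $V$ is a downset of $2^{[k]}$, then $|U||V|\geq 2^{k}|U\cap V|$.
\end{hk}

Also, the elements of $2^{[k]}$ can be listed so that consecutive ones are comparable: write down such a list for $2^{[k-1]}$, and then repeat it backwards with $k$ added to each set. This is the Gray code.

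\section{General posets}\label{sect:main}

\subsection{Overview of the proof}

We view $2^{[n]}$ as $2^{[m]}\times 2^{[k]}$, where $m$ is much smaller than $k$. Call $2^{[m]}\times\{y\}$ a \emph{row} and $\{x\}\times 2^{[k]}$ a \emph{column}. In every row we reserve the same two families: a family $D$ made of the lowest and highest levels of $T(m)$, and an absorber $A$ for the subfamilies of $D$.

We cover most of each remaining column by a simple packing. The elements that this misses are spread out among the rows and covered with the help of $D$. We then move all remainders modulo $p$ to a single row. Finally, $A$ absorbs what is left of $D$ in each row.

\subsection{Petals}

We begin with two simple sources of copies of $P$.

\begin{claim}\label{copies}
Let $W\subset [n]$ and $v\subset u\subset [n]-W$.

(1) $T(W)$ contains at least $2^{|W|-p}-2$ disjoint copies of $P$.

(2) If $Q\subset 2^{W}$ is a copy of $P$ and $U$ is an upset of $Q$, then
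$$Q_{U}=\{q\cup u:q\in U\}\cup\{q\cup v:q\in Q-U\}$$
is a copy of $P$, and intersecting with $W$ is an isomorphism from $Q_{U}$ to $Q$.
\end{claim}

\begin{proof}
(1) The map $a\mapsto\{a'\in P:a'\leq a\}$ embeds $P$ into $2^{P}\cong 2^{[p]}$. We may assume that $|W|\geq p$. Then $2^{W}$ splits into $2^{|W|-p}$ copies of $2^{[p]}$, and all but at most two of them lie in $T(W)$.

(2) Intersecting with $W$ is an order preserving bijection from $Q_{U}$ to $Q$. Its inverse is order preserving because $U$ is an upset and $v\subset u$.
\end{proof}

Call a family $S$ a \emph{petal} of the set $z$ if $z\notin S$ and $S\cup\{z\}$ is a copy of $P$. The next claim shows that one family can be a petal of a great many sets.

\begin{claim}\label{petals}
Let $W\subset [n]$ and $v\subset u\subset [n]-W$, and let $F$ be either of the families
$$F_{0}=\{z\subset [n]:z\subset u,\ z\not\subset v\},\qquad F_{1}=\{z\subset [n]:W\cup v\subset z,\ u\not\subset z\}.$$
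Then $\{q\cup v,\ q\cup u:q\in T(W)\}$ contains at least $2^{|W|-p}-2$ disjoint families, each of which is a petal of every $z\in F$.
\end{claim}

\begin{proof}
We turn each copy $Q\subset T(W)$ of $P$ into such a petal, contained in $Q_{U}$ for some upset $U$. Disjoint copies give disjoint petals, so this suffices by Claim \ref{copies}.

Suppose that $F=F_{0}$. Let $a$ be a minimal element of $Q$ and let $U=\{q\in Q:a\subset q\}$. Any $z\in F_{0}$ is strictly below $q\cup u$ for $q\in U$. It is incomparable to $q\cup v$ for $q\in Q-U$, because $z\cap W=\emptyset\neq q$ and $z\not\subset v$. Thus $z$ can replace $a\cup u$ in $Q_{U}$, that is, $Q_{U}-\{a\cup u\}$ is a petal of $z$.

Suppose that $F=F_{1}$. Let $a$ be a maximal element of $Q$ and let $U=\{q\in Q:q\not\subset a\}$. Any $z\in F_{1}$ is strictly above $q\cup v$ for $q\in Q-U$. It is incomparable to $q\cup u$ for $q\in U$, because $z\cap W=W\neq q$ and $u\not\subset z$. Thus $Q_{U}-\{a\cup v\}$ is a petal of $z$.
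\end{proof}

\subsection{The absorber}

\begin{claim}\label{absorber}
Let $w>p$ be an integer, let $m=50w$, and let
$$D=\{x\in T(m):|x|<w\mbox{ or }|x|>m-w\}.$$
There is a family $A\subset T(m)-D$ such that $A\cup R$ has a $P$-partition for every $R\subset D$ of size divisible by $p$.
\end{claim}

\begin{proof}
We have $|D|\leq 2(em/w)^{w}\leq 2^{8w+1}$ and $p+2\leq 2^{p}$, so
\begin{equation}\label{eq:D}
(p+1)|D|\leq 2^{8w+p+1}-2<2^{10w-p}-2.
\end{equation}
The subcube $\{z:[20w]\subset z\subset [30w]\}$ has dimension $10w$ and lies in $T(m)-D$. By Claim \ref{copies} and (\ref{eq:D}), it has a subfamily $Z$ of size $|D|$ that contains $\lfloor |D|/p\rfloor$ disjoint copies of $P$.

Let $x\in D$. Choose a set $W\subset [m]$ of size $10w$ that is disjoint from $x\cup[30w]$ if $|x|<w$, and is contained in $x\cap [20w]$ if $|x|>m-w$. Apply Claim \ref{petals} in $2^{[m]}$ with $v=\emptyset$ and $u=[m]-W$. The family $Z\cup\{x\}$ lies in $F_{0}$ in the first case and in $F_{1}$ in the second. Hence $T(m)$ contains $2^{10w-p}-2$ disjoint families, each of which is a petal of $x$ and of every element of $Z$.

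For each $x\in D$ in turn, pick one of these petals $S_{x}$ that avoids $D$, $Z$ and the petals picked earlier. At most $(p+1)|D|$ sets have to be avoided, so this is possible by (\ref{eq:D}). Put
$$A=Z\cup\bigcup_{x\in D}S_{x}.$$

Now let $R\subset D$ have size divisible by $p$. Take the copies $S_{x}\cup\{x\}$ for $x\in R$, and take $|R|/p$ disjoint copies of $P$ inside $Z$. What remains of $A\cup R$ consists of $|D|-|R|$ petals and $|D|-|R|$ elements of $Z$. Pairing these up in any way completes the $P$-partition.
\end{proof}

\subsection{Dense packings and their uncovered elements}

It is easy to cover all but an exponentially small proportion of a Boolean lattice.

\begin{claim}\label{product}
Suppose that a $P$-packing of $T(b)$ covers at least $\delta 2^{b}$ elements. Then for every positive integer $k$, some $P$-packing of $T(k)$ covers all but at most $(1-\delta)^{\lfloor k/b\rfloor}2^{k}$ elements of $2^{[k]}$.
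\end{claim}

\begin{proof}
Take disjoint $b$-element sets $I_{1},\dots,I_{\lfloor k/b\rfloor}\subset [k]$. Place the given packing in each $T(I_{i})$, and let $C_{i}\subset T(I_{i})$ be the family it covers. For every $i$, every member $Q$ of the packing of $T(I_{i})$, and every $z\subset [k]-I_{i}$ such that $z\cap I_{j}\notin C_{j}$ for all $j<i$, take the copy $\{q\cup z:q\in Q\}$, which lies in $T(k)$. A set $y\subset [k]$ is in exactly one of these copies if $y\cap I_{i}\in C_{i}$ for some $i$, and it is in none of them otherwise. The bound follows.
\end{proof}

The only thing we need to know about the uncovered elements is that there are few of them. The reason is the following claim.

\begin{claim}\label{spread}
Let $L\subset 2^{[k]}$ satisfy $|L|\leq 2^{k-2m}$. Then there is an injection $\phi:2^{[m]}\times L\rightarrow 2^{[k]}$ such that $\phi(x,y)$ is comparable to $y$ for all $(x,y)$.
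\end{claim}

\begin{proof}
We check Hall's condition. Let $H\subset 2^{[m]}\times L$, and let $Y\subset L$ be its projection to the second factor. Let $U$ and $V$ be the upset and the downset of $2^{[k]}$ generated by $Y$. The neighborhood of $H$ is $U\cup V$. As $Y\subset U\cap V$, the Harris--Kleitman inequality gives
$$|U\cup V|^{2}\geq |U||V|\geq 2^{k}|Y|\geq 2^{2m}|Y|^{2}\geq |H|^{2},$$
as required.
\end{proof}

\subsection{Putting everything together}

We now show that any sufficiently dense packing gives an optimal one in a slightly higher dimension.

\begin{lemma}\label{mainlemma}
Let $k$ and $w$ be positive integers with $2^{w-p}\geq 16pk$, and let $n=k+50w$. Suppose that a $P$-packing $\mathcal{P}$ of $T(k)$ covers all but at most $2^{k-100w}$ elements of $2^{[k]}$. Then some $P$-packing of $T(n)$ leaves at most $p-1$ elements uncovered. If $P$ has a unique minimum and maximum, the same holds with $2^{[n]}$ in place of $T(n)$.
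\end{lemma}

\begin{proof}
Note that $w>p$. Let $m=50w$, and take $D$ and $A$ from Claim \ref{absorber}. Let $L\subset 2^{[k]}$ be the family not covered by $\mathcal{P}$, and take $\phi$ from Claim \ref{spread}. Identify $2^{[n]}$ with $2^{[m]}\times 2^{[k]}$, and write $D_{y}=D\times\{y\}$. We build the packing in four steps. The greedy choices will be justified by the inequality
\begin{equation}\label{eq:room}
2p(k+6)\leq 14pk<2^{w-p}-2.
\end{equation}

\medskip
\noindent
\textbf{Step 1.} Place $\mathcal{P}$ in the column $\{x\}\times 2^{[k]}$ for every $x\in 2^{[m]}-(D\cup A)$. The elements of $T(n)$ that remain uncovered in these columns are called \emph{holes}. Every hole belongs to $2^{[m]}\times L$.

\medskip
\noindent
\textbf{Step 2.} We cover the holes. To each hole $(x,y)$ we assign sets $y^{-}\subset y^{+}\subset [k]$ and a $w$-element set $W\subset [m]$ as follows.
\begin{itemize}
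\item[(a)] If $x\in T(m)$, let $y^{-}=y^{+}=\phi(x,y)$. Choose $W\subset [m]-x$ if $y\subset\phi(x,y)$, and $W\subset x$ otherwise. Both choices are available, since $x\notin D$.
\item[(b)] If $x=\emptyset$, then $y\neq\emptyset$. Let $y^{+}=y$, obtain $y^{-}$ by deleting one element from $y$, and let $W=[w]$.
\item[(c)] If $x=[m]$, then $y\neq [k]$. Let $y^{-}=y$, obtain $y^{+}$ by adding one element to $y$, and let $W=[w]$.
\end{itemize}
Apply Claim \ref{petals} with $v=(\emptyset,y^{-})$ and $u=([m]-W,y^{+})$. The hole lies in $F_{0}$ in case (b) and in the first alternative of (a). It lies in $F_{1}$ in case (c) and in the second alternative of (a). For $q\in T(W)$, both $q$ and $q\cup([m]-W)$ belong to $D$. Therefore the hole has $2^{w-p}-2$ disjoint petals in $D_{y^{-}}\cup D_{y^{+}}$.

A given set $s\subset [k]$ occurs as $y^{-}$ or $y^{+}$ for at most one hole of type (a), at most $1+k-|s|$ holes of type (b), and at most $1+|s|$ holes of type (c). This is at most $k+3$ holes altogether. Go through the holes one at a time, and add each of them to the packing together with one of these petals that is still entirely uncovered. Such a petal exists by (\ref{eq:room}), as at most $2p(k+3)$ elements of $D_{y^{-}}\cup D_{y^{+}}$ have been covered.

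\medskip
\noindent
\textbf{Step 3.} We correct the remainders. List the elements of $2^{[k]}$ as $y_{1},\dots,y_{t}$, with consecutive sets comparable. For $i=1,\dots,t-1$ in turn, we add one copy of $P$ inside $D_{y_{i}}\cup D_{y_{i+1}}$. Thus each $D_{y}$ meets at most $k+5$ copies from Steps 2 and 3.

As $T(w)\subset D$, Claim \ref{copies} and (\ref{eq:room}) provide a copy $Q\subset D$ of $P$ such that $Q\times\{y_{i},y_{i+1}\}$ is entirely uncovered. Let $r\in\{0,\dots,p-1\}$ be congruent modulo $p$ to the number of uncovered elements of $D_{y_{i}}$. Let $Q'$ be an $r$-element downset of $Q$ if $y_{i}\subset y_{i+1}$, and an $r$-element upset of $Q$ otherwise. By Claim \ref{copies},
$$(Q'\times\{y_{i}\})\cup((Q-Q')\times\{y_{i+1}\})$$
is a copy of $P$, and we add it to the packing. The number of uncovered elements of $D_{y_{i}}$ is now divisible by $p$, and the rest of this step does not change it.

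\medskip
\noindent
\textbf{Step 4.} In the row of $y_{i}$, the uncovered elements of $T(n)$ now form a family $(A\cup R_{i})\times\{y_{i}\}$ with $R_{i}\subset D$, and $p$ divides $|R_{i}|$ for $i<t$. Discard at most $p-1$ elements of $R_{t}$, so that $p$ divides $|R_{t}|$ too. By Claim \ref{absorber}, each $(A\cup R_{i})\times\{y_{i}\}$ has a $P$-partition. After adding these partitions, only the discarded elements of $T(n)$ are uncovered.

\medskip
Finally, suppose that $P$ has a unique minimum and maximum. Take a copy of $P$ in $D_{\emptyset}$, replace its minimum and maximum by those of $2^{[n]}$, and put the resulting copy in the packing before Step 1. The counts $k+3$ and $k+5$ grow by at most one, which (\ref{eq:room}) allows, so the same four steps apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $b$ and $\delta>0$ such that some $P$-packing of $T(b)$ covers at least $\delta 2^{b}$ elements. By Claim \ref{copies}, we can take $b=p+2$ and $\delta=2^{-b}$. Given $n$, let
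$$w=p+\lceil\log_{2}(16pn)\rceil\qquad\mbox{and}\qquad k=n-50w.$$
Then $2^{w-p}\geq 16pk$. Since $1-\delta\leq 2^{-\delta}$, Claim \ref{product} supplies the packing $\mathcal{P}$ needed in Lemma \ref{mainlemma} as soon as
\begin{equation}\label{eq:final}
\delta\lfloor k/b\rfloor\geq 100w.
\end{equation}
The left side grows linearly in $n$ and the right side logarithmically, so (\ref{eq:final}) holds for all large $n$.
\end{proof}

\section{A polynomial bound}\label{sect:bound}

To prove Theorem \ref{bound}, we only have to choose $b$ and $\delta$ more carefully. We do this by averaging over permutations, as in Lubell's proof of Sperner's theorem \cite{Lu}.

\begin{claim}\label{dense}
Let $b=2p^{2}$. Every maximal $P$-packing of $T(b)$ covers at least $2^{b}/(8p)$ elements.
\end{claim}

\begin{proof}
Let $C$ be the covered family, let $c_{i}$ be the number of $i$-element sets in $C$, and let $M=\binom{2p^{2}}{p^{2}-p}$. Fix a copy $Q\subset 2^{[p]}$ of $P$. For $j\in[p]$, choose $z_{j}\subset [b]-[p]$ of size $p^{2}-j$. The copy $\{q\cup z_{j}:q\in Q\}$ lies between levels $p^{2}-p$ and $p^{2}+p$. These levels are contained in $T(b)$, and each has at least $M$ elements. By maximality, the image of this copy under any permutation of $[b]$ meets $C$. Averaging over all permutations, we get
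$$1\leq \frac{1}{M}\sum_{q\in Q}c_{|q|+p^{2}-j}.$$
Summing over $j\in [p]$ gives $p\leq p|C|/M$. Using the standard estimate $\binom{2s}{s}\geq 4^{s}/(2\sqrt{s})$, we conclude that
$$|C|\geq M=\binom{2p^{2}}{p^{2}}\prod_{i=1}^{p}\left(1-\frac{p}{p^{2}+i}\right)\geq\frac{2^{b}}{2p}\left(1-\frac{1}{p}\right)^{p}\geq\frac{2^{b}}{8p}.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Repeat the proof of Theorem \ref{main} with $b=2p^{2}$ and $\delta=1/(8p)$. Now (\ref{eq:final}) holds if $k\geq 1600p^{3}w$, so it is enough to have $n\geq 1650p^{3}w$. Write $n=\lambda p^{4}$, where $\lambda\geq 2^{16}$. As $1+\log_{2}p\leq p$, we have
$$w\leq p+5+5\log_{2}p+\log_{2}\lambda\leq p(6+\log_{2}\lambda).$$
Since $\lambda\geq 1650(6+\log_{2}\lambda)$ for all $\lambda\geq 2^{16}$, we do have $n\geq 1650p^{3}w$. Hence Lemma \ref{mainlemma} gives both packings. If $p$ is a power of $2$, then the number of elements missed by the packing of $2^{[n]}$ is a multiple of $p$ smaller than $p$, so it is zero.
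\end{proof}

\section{Concluding remarks}\label{sect:remarks}

Tomon \cite{T3} conjectured that $n\geq c|P|^{2}$ suffices in both of Lonc's problems, which is the correct order of magnitude for chains \cite{T}. Theorem \ref{bound} falls short of this by a factor of order $|P|^{2}$.

Very little is lost in the absorption, as Lemma \ref{mainlemma} costs only $O(p+\log k)$ extra coordinates. The exponent $4$ comes from the crude dense packing given by Claims \ref{product} and \ref{dense}. For example, if Claim \ref{dense} could be replaced by a packing that covers a proportion of $T(b)$ bounded below by an absolute positive constant, with $b=O(p^{2})$, then (\ref{eq:final}) would give $n_{0}(P)=O(|P|^{3})$.

\end{document}
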